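\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\del}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\hQ}{\widehat Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{A sharp Siu--Beauville theorem for K\"ahler--Weyl manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
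Let $M$ be any compact K\"ahler--Weyl manifold, and let $\delta$ be its first Betti number minus twice the dimension of its space of closed holomorphic one-forms. We prove that every surjection from $\pi_1(M)$ to a non-abelian free or surface group $Q$ with $b_1(Q)\geq\delta$ comes from a holomorphic fibration over a curve. The same holds on every compact complex manifold if $b_1(Q)>\delta$, or if the algebraic codimension is at most two. All three bounds are sharp. The theorem of Kokarev and Kotschick is contained in the case $\delta\leq 1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Whether a compact K\"ahler manifold maps onto a curve of higher genus can be read off from its fundamental group. This is the content of the following theorem of Siu~\cite{Siu} and Beauville~\cite[Appendix]{Cat}, which we state in the form given in~\cite[Chapter~2]{ABCKT}:

\begin{thm}\label{t:SB}
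If $M$ is a compact K\"ahler manifold, then each of these conditions implies the other two:
\begin{itemize}
\item[I.] there is a holomorphic map with connected fibers from $M$ onto a compact curve of genus at least two,
\item[II.] $\pi_1(M)$ surjects onto the fundamental group of such a curve,
\item[III.] $\pi_1(M)$ surjects onto a free group of rank at least two.
\end{itemize}
\end{thm}

The implications I $\Rightarrow$ II $\Rightarrow$ III hold on every compact complex manifold, but twistor spaces show that their converses do not. Kokarev and Kotschick~\cite[Theorem~3.1]{KK} used Weyl harmonic maps to prove the converses for pluri-K\"ahler--Weyl manifolds, that is, for complex surfaces and for locally conformally K\"ahler manifolds with a pluricanonical metric. They asked what happens for K\"ahler--Weyl manifolds in general. The pluricanonical condition has since turned out to be restrictive: A.~and S.~Moroianu~\cite{MM} proved that it forces the Lee form to be parallel. Ornea and Verbitsky~\cite{OV1} carried restrictions on the fundamental group from~\cite{KK} over to the larger class of locally conformally K\"ahler manifolds with potential.

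These manifolds share a numerical property. Let $q(M)$ be the complex dimension of the space of closed holomorphic one-forms, and call
$$
\delta(M)=b_1(M)-2q(M)
$$
the \emph{defect} of $M$. It vanishes in the K\"ahler case, and it is at most one for all the manifolds just mentioned. For general K\"ahler--Weyl manifolds it can be arbitrarily large.

In this paper we determine, for each value of the defect, how large a free or surface quotient of the fundamental group must be to force a fibration. Let $Q$ be a group as in II or III. Our main result, Theorem~\ref{t:main}, says that {\it on every compact K\"ahler--Weyl manifold, a surjection $\pi_1(M)\longrightarrow Q$ factors through a fibration as in I whenever $b_1(Q)\geq\delta(M)$.} In particular I, II and III are equivalent if $\delta(M)\leq 2$. The theorem also applies to {\it arbitrary compact complex manifolds, provided that $b_1(Q)>\delta(M)$ or that the algebraic dimension is at least $\dim_{\C}M-2$.} Thus~\cite[Theorem~3.1]{KK} holds for all complex manifolds of defect at most one, without any assumption on a metric.

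The proof, given in Section~\ref{s:fib}, does not use harmonic maps. Its first part adapts the connectedness arguments of Simpson~\cite{Sim} and Delzant~\cite{Del} to non-K\"ahler manifolds. It shows that a fibration exists as soon as one non-zero class coming from $Q$ is the real part of a closed holomorphic form. The second part shows that a non-zero Lee class is independent of the classes coming from $Q$, even modulo such real parts. Here we vary a flat line bundle, as Green--Lazarsfeld~\cite{GL} and Beauville~\cite{Bea} did in the K\"ahler case.

In Section~\ref{s:ex} we show that none of the three bounds can be improved, for any $Q$. For the K\"ahler--Weyl bound we construct, in each dimension $\geq 6$, locally conformally K\"ahler manifolds with $b_1(Q)=\delta(M)-1$ that do not satisfy~I. So Theorem~\ref{t:SB} fails for K\"ahler--Weyl manifolds of defect three. Section~\ref{s:appl} contains some consequences of the main theorem, and Section~\ref{s:post} records what remains open.

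\section{Preliminaries and background}\label{s:pre}

Throughout, $M$ is a compact connected complex manifold of complex dimension $n$, and $\tM$ is its universal covering. We identify $H^1(M;\R)$ with $\Hom(\pi_1(M),\R)$. A function $h$ on $\tM$ has \emph{periods} $a\in H^1(M;\R)$ if $h\circ\gamma=h+a(\gamma)$ for all $\gamma\in\pi_1(M)$.

\subsection{The defect}\label{ss:defect}

Let $\PP\subset H^1(M;\R)$ be the space of classes $[\re\alpha]$, where $\alpha$ is a closed holomorphic one-form. Equivalently, $\PP$ consists of the periods of pluriharmonic functions on $\tM$. By the maximum principle the map $\alpha\mapsto[\re\alpha]$ is injective. Hence $\delta(M)$ is the codimension of $\PP$. Blow-ups change neither $\pi_1(M)$ nor $\PP$. The exact sequence $0\to\C\to\OO\to d\OO\to 0$ gives $b_1\leq q+h^{0,1}$, so that
\begin{equation}\label{eq:h01}
\delta(M)\leq 2h^{0,1}(M)-b_1(M) \ .
\end{equation}

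One has $\delta\leq 1$ for all compact complex surfaces~\cite[IV.2]{BHPV}, and for all compact locally conformally K\"ahler manifolds with potential~\cite[Theorem~6.1]{OV2}. The latter class contains the manifolds with non-zero parallel Lee form. By~\cite{MM}, it follows that $\delta\leq 1$ for all compact pluri-K\"ahler--Weyl manifolds.

\subsection{K\"ahler--Weyl manifolds}\label{ss:KW}

A K\"ahler--Weyl structure is a Hermitian conformal class together with a torsion-free connection preserving both this class and the complex structure. Such structures always exist for $n\leq 2$. For $n\geq 3$ they are the same as locally conformally K\"ahler structures; see~\cite[Section~2]{KK}. In that case the fundamental form satisfies $d\omega=\theta\wedge\omega$ for a closed one-form $\theta$, the Lee form. If $\theta=df$ on $\tM$, then $\tilde\omega=e^{-f}\omega$ is a K\"ahler form, and $\gamma^*\tilde\omega=e^{-\theta(\gamma)}\tilde\omega$. Conversely, a K\"ahler form on $\tM$ on which $\pi_1(M)$ acts by homotheties defines a locally conformally K\"ahler structure. If $[\theta]=0$, then $M$ is K\"ahler.

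By Gauduchon's theorem~\cite{Gau}, we may and do choose $\omega$ in its conformal class so that $\del\bar\del\omega^{n-1}=0$. Put $\Delta=\operatorname{tr}_\omega\ddb$. This is a real elliptic operator without a term of order zero, so it obeys the strong maximum principle. Since $\omega^{n-1}=e^{(n-1)f}\tilde\omega^{n-1}$, we have $\Delta e^{(n-1)f}=0$, that is,
\begin{equation}\label{eq:f}
\Delta f=-(n-1)|\del f|^2 \ .
\end{equation}
If a pluriharmonic function $h$ has the same periods as $f$, then $f-h$ is superharmonic on $M$, hence constant, and~\eqref{eq:f} gives $\theta=0$. This proves the following form of a theorem of Vaisman~\cite{V1}:
\begin{equation}\label{eq:vaisman}
[\theta]\neq 0\quad\Longrightarrow\quad[\theta]\notin\PP \ .
\end{equation}

\subsection{Flat line bundles}\label{ss:flat}

From now on $Q$ is either a free group $F_k$ with $2\leq k<\infty$, or the fundamental group of a closed oriented surface $\Sigma_g$ with $g\geq 2$. Such a group is torsion-free and has negative Euler characteristic. Its finite index subgroups are of the same kind, and its finitely generated normal subgroups are trivial or of finite index.

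\begin{defn}
A surjection $\rho\colon\pi_1(M)\longrightarrow Q$ is \emph{fibered} if it factors through $p_*$, for some holomorphic map $p$ with connected fibers from $M$ onto a compact curve of genus at least two.
\end{defn}

Given a surjection $\rho$, we put $V=\rho^*H^1(Q;\R)$. We regard the elements of $\hQ=\Hom(Q,\C^*)\cong(\C^*)^{b_1(Q)}$ as characters of $\pi_1(M)$. Any character $\chi$ of $\pi_1(M)$ defines a local system $\C_\chi$ and a holomorphic line bundle $L_\chi$, whose sections are the functions $s$ on $\tM$ with $s\circ\gamma=\chi(\gamma)s$. Since the Euler characteristic of $Q$ is negative and inflation is injective in degree one,
\begin{equation}\label{eq:H1}
H^1(M;\C_\chi)\neq 0\qquad\text{for all }\chi\in\hQ \ .
\end{equation}
For a holomorphic vector bundle $E$ on $M$ let
$$
A(E)=\{\chi\in\hQ \ \vert\ H^0(M,E\otimes L_\chi)\neq 0\} \ .
$$
By Grauert's semicontinuity theorem this is a closed analytic subset of $\hQ$.

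\section{Fibrations over curves}\label{s:fib}

Here is the main result.

\begin{thm}\label{t:main}
Let $M$ be a compact complex manifold of dimension $n$, and $\rho\colon\pi_1(M)\longrightarrow Q$ a surjection onto a non-abelian free group or a surface group of genus at least two. Then $\rho$ is fibered in each of the following cases:
\begin{enumerate}
\item $M$ admits a K\"ahler--Weyl structure and $b_1(Q)\geq\delta(M)$,
\item $b_1(Q)>\delta(M)$,
\item the algebraic dimension of $M$ is at least $n-2$.
\end{enumerate}
\end{thm}

We shall deduce it from two statements that involve no numerical hypothesis.

\begin{thm}\label{t:crit}
For every compact complex manifold $M$ and every surjection $\rho\colon\pi_1(M)\longrightarrow Q$, the following are equivalent:
\begin{itemize}
\item[(a)] $\rho$ is fibered,
\item[(b)] $A(E)=\hQ$ for some holomorphic vector bundle $E$,
\item[(c)] $V\subset\PP$,
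\item[(d)] $V\cap\PP\neq 0$.
\end{itemize}
If they hold, one can take $E=\Omega^1_M$ in {\rm (b)}.
\end{thm}

\begin{thm}\label{t:lee}
Let $M$ be a compact locally conformally K\"ahler manifold with $n\geq 3$ and $[\theta]\neq 0$. Then $[\theta]\notin V+\PP$ for every surjection $\rho\colon\pi_1(M)\longrightarrow Q$.
\end{thm}

\subsection{From one holomorphic form to a fibration}

The first lemma is a variant of Simpson's Lefschetz theorem~\cite{Sim}, in the form used by Delzant~\cite{Del}. The proof below needs no K\"ahler metric.

\begin{lem}\label{l:conn}
Let $\alpha\neq 0$ be a closed holomorphic one-form on $M$, let $g$ be a primitive of $\alpha$ on $\tM$, and put $h=\re g$. Assume that for every $x\in\tM$ the function $g-g(x)$ is a monomial in suitable coordinates centered at $x$. Then either the foliation defined by $\alpha$ has infinitely many compact leaves, or $\{h>c\}$ is connected for every $c\in\R$.
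\end{lem}

\begin{proof}
Suppose first that some connected component $F$ of a fiber of $g$ consists of critical points. As $g$ is locally constant on its critical set, $F$ is a component of that set, and so it covers a component $Z$ of the zero set of $\alpha$. Near $Z$ there is a primitive $g_0$ of $\alpha$ vanishing on $Z$. Since $F$ is open in its fiber, $g_0$ has no other zeros in a small compact neighborhood of $Z$. The level sets $g_0^{-1}(\zeta)$ with $\zeta\neq 0$ small then avoid the boundary of this neighborhood, and give infinitely many compact leaves.

We may therefore assume that every component of every fiber of $g$ contains a regular point. We claim that each $x\in\tM$ has a neighborhood $B'$ such that
\begin{equation}\label{eq:star}
\text{for every $c$, the set $B'\cap\{h>c\}$ meets at most one component of $\{h>c\}$.}
\end{equation}

On a coordinate polydisc $B$ centered at $x$ write $g-g(x)=\mu^d$, where $\mu$ is a monomial whose exponents have greatest common divisor one. Then $\mu$ is an open map with connected fibers from $B$ onto a disc, so preimages of connected open sets are connected. Hence $B\cap\{h>h(x)\}$ has $d$ components $B_1,\dots,B_d$, the preimages of $d$ sectors. Each of them has all of $\mu^{-1}(0)$ in its closure. It follows that the set of components of $\{h>h(x)\}$ whose closures contain $x'$ is locally constant as $x'$ moves in the fiber of $g$ through $x$. At a regular point this set has one element. Thus all the $B_l$ lie in the same component of $\{h>h(x)\}$.

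Choose points $x_l\in B_l$ and join them by paths in $\{h>h(x)\}$. These paths lie in $\{h>c_0\}$ for some $c_0>h(x)$. If $c<h(x)$, then $B\cap\{h>c\}$ is connected, being the preimage of a star-shaped set. If $h(x)\leq c<c_0$, then $B_l\cap\{h>c\}$ is connected and contains $x_l$. So $B'=B\cap\{h<c_0\}$ satisfies~\eqref{eq:star}.

Lift a Riemannian metric from $M$ to $\tM$. Property~\eqref{eq:star} is invariant under deck transformations, so there is an $r>0$ such that it holds for all balls of radius $3r$. By the maximum principle and the compactness of $M$, there is an $\epsilon>0$ such that each $x$ is within distance $r$ of a point $x^+$ with $h(x^+)\geq h(x)+\epsilon$.

Suppose that $x$ and $y$ are joined by a path in $\{h>c\}$, and let $c'\leq c+\epsilon$ be smaller than $h(x)$ and $h(y)$. Choose points $x=y_0,\dots,y_N=y$ on the path with consecutive distances less than $r$. The sequence $x,y_0^+,\dots,y_N^+,y$ lies in $\{h>c'\}$ and has consecutive distances less than $3r$. By~\eqref{eq:star}, $x$ and $y$ are joined in $\{h>c'\}$. Any two points are joined in $\{h>c\}$ for some $c$. Repeating this step finitely many times joins them in any set $\{h>c'\}$ that contains them both.
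\end{proof}

The next lemma is a known property of the invariant of Bieri, Neumann and Strebel~\cite{BNS}. We include the short proof.

\begin{lem}\label{l:BNS}
Let $h$ be a smooth function on $\tM$ with periods $a\neq 0$. If all the sets $\{h>c\}$ are connected, then $H^1(M;\C_\chi)=0$ for $\chi=e^{-sa}$ and all large $s$.
\end{lem}

\begin{proof}
Fix $o\in\tM$, and let $S\subset\pi_1(M)$ be the finite generating set of elements that move $o$ by at most $2\operatorname{diam}(M)+1$. A path from $\gamma o$ to $\gamma'o$ in $\{h>c\}$ yields a sequence $\gamma=\gamma_0,\dots,\gamma_l=\gamma'$ with $\gamma_i^{-1}\gamma_{i+1}\in S$ and $a(\gamma_i)\geq c-C$, where $C$ is independent of the path. Fix $\gamma$ with $a(\gamma)$ sufficiently large. Then for each $x\in S$ we can fix such a sequence from $\gamma$ to $x\gamma$ with all $a(\gamma_i)\geq 1$. Let $N$ bound the lengths of these sequences.

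Let $z$ be a cocycle with values in $\C_\chi$. As $\chi(\gamma)\neq 1$, we may subtract a coboundary to arrange $z(\gamma)=0$. For $x\in S$ we then have
$$
z(x)=z(x\gamma)-z(\gamma)=\sum_i\chi(\gamma_i)\,z(\gamma_i^{-1}\gamma_{i+1}) \ .
$$
Thus $\max_S|z|\leq Ne^{-s}\max_S|z|$, and $z=0$ once $e^s>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Suppose that $\rho$ factors through a fibration $p\colon M\longrightarrow C$. For $\chi\in\hQ$ the bundle $L_\chi$ is the pullback of a line bundle $L$ of degree zero. By Riemann--Roch, $H^0(C,\Omega^1_C\otimes L)\neq 0$. So (a) implies (b), with $E=\Omega^1_M$.

Assume (b). Let $a\in V$, and let $\ell$ be a smooth function with periods $a$. Fix Hermitian metrics on $E$ and on $M$, the latter with fundamental form $\omega$. For each integer $j\geq 1$ the pullback of $E$ to $\tM$ has a holomorphic section $s_j\neq 0$ with $\gamma^*s_j=e^{ja(\gamma)}s_j$. The function $u_j=j^{-1}\log|s_j|-\ell$ descends to $M$, and
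$$
\ddb(\ell+u_j)\geq-\frac{C}{j}\,\omega
$$
as currents, where $C$ depends only on the curvature of $E$. Scale $s_j$ so that $\sup u_j=0$. By the compactness theorem for quasi-plurisubharmonic functions, a subsequence converges in $L^1(M)$ to a function $u_+$ for which $\ell+u_+$ is plurisubharmonic. The same argument for $-a$ gives a function $u_-$ on $M$ for which $-\ell+u_-$ is plurisubharmonic. The sum $u_++u_-$ is plurisubharmonic on $M$, hence constant. So $\ell+u_+$ is pluriharmonic, and $a\in\PP$. This proves (c), which clearly implies (d).

Finally assume (d), say $0\neq a=[\re\alpha]\in V$. We may suppose $n\geq 2$. It suffices to prove (a) after a sequence of blow-ups with smooth centers, since a map to a curve of positive genus is constant on projective spaces and therefore descends. Near its zero set $Z$, the form $\alpha$ has a primitive vanishing on $Z$. By Hironaka's theorem, blow-ups over $Z$ turn the divisor of this primitive into one with normal crossings. Lemma~\ref{l:conn} then applies. Its second alternative is excluded by Lemma~\ref{l:BNS} and~\eqref{eq:H1}, so the foliation defined by $\alpha$ has infinitely many compact leaves.

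Ghys~\cite{Gh} proved that a possibly singular holomorphic foliation of codimension one on a compact connected complex manifold has a non-constant meromorphic first integral if it has infinitely many closed leaves. After further blow-ups and Stein factorization we obtain a holomorphic map $p\colon M\longrightarrow C$ onto a curve, with connected fibers, such that $\alpha$ vanishes on a general fiber $F$.

Let $C^\circ$ be the set of regular values, and $M^\circ=p^{-1}(C^\circ)$. The group $\pi_1(M^\circ)$ surjects onto $\pi_1(M)$, and the sequence
$$
\pi_1(F)\longrightarrow\pi_1(M^\circ)\longrightarrow\pi_1(C^\circ)\longrightarrow 1
$$
is exact. Hence the image of $\pi_1(F)$ in $Q$ is a finitely generated normal subgroup. It has infinite index because $a$ vanishes on it, so it is trivial. Thus $\rho$ induces a surjection $\pi_1(C^\circ)\longrightarrow Q$. A small loop around a critical value has a non-zero power that lifts to the boundary of a disc in $M$. Since $Q$ is torsion-free, the loop has trivial image in $Q$. Therefore $\rho$ factors through $\pi_1(C)$. The genus of $C$ is at least two because $Q$ is not abelian.
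\end{proof}

\subsection{The Lee class}

Let $M$ be as in Theorem~\ref{t:lee}. We use the notation of Subsection~\ref{ss:KW}, and put $\nu=(n-2)/2$. For characters of modulus $e^{\nu\theta}$, one can integrate by parts as in the classical argument for surfaces~\cite[IV.2]{BHPV}. The idea of twisting Hodge theory by multiples of the Lee form goes back to Vaisman~\cite{V2}.

\begin{lem}\label{l:hodge}
Let $\chi$ be a character of $\pi_1(M)$ with $|\chi(\gamma)|=e^{\nu\theta(\gamma)}$ for all $\gamma$. If $H^1(M,\OO(L_\chi))\neq 0$, then $H^0(M,\Omega^1_M\otimes L_{\bar\chi})\neq 0$.
\end{lem}

\begin{proof}
The operator $\Delta$ acts on smooth sections of $L_\chi$. It has the principal symbol of a Laplacian, so its index is zero. We show that it is injective. By~\eqref{eq:f},
$$
\Delta e^{\nu f}=-\nu(n-1-\nu)|\del f|^2e^{\nu f} \ .
$$
As $0<\nu<n-1$ and $\theta\neq 0$, this is non-positive and not identically zero. Suppose $\Delta\phi=0$. The function $|\phi|e^{-\nu f}$ descends to $M$, so it attains its maximum $C$ at some $x\in\tM$. Multiplying $\phi$ by a constant of modulus one, we may assume $\phi(x)\geq 0$. Then $\re\phi-Ce^{\nu f}$ is subharmonic, non-positive, and zero at $x$, so it vanishes identically. Applying $\Delta$ gives $C=0$. Thus $\Delta$ is bijective.

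Represent a non-zero class in $H^1(M,\OO(L_\chi))$ by a $\bar\del$-closed $(0,1)$-form $\beta$ on $\tM$ with $\gamma^*\beta=\chi(\gamma)\beta$. Since $\Delta$ is surjective, we can add a term $\bar\del\phi$ to make the $(1,1)$-form $d\beta=\del\beta$ primitive. By the assumption on $|\chi|$, the form $\beta\wedge d\bar\beta\wedge\tilde\omega^{n-2}$ descends to $M$. Stokes' theorem gives
$$
\int_M d\beta\wedge d\bar\beta\wedge\tilde\omega^{n-2}=0 \ .
$$
The integrand is a negative multiple of $|d\beta|^2$ times the volume form, because $d\beta$ is primitive. So $d\beta=0$, and $\bar\beta$ is a non-zero holomorphic one-form with values in $L_{\bar\chi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lee}]
Suppose that $[\theta]=a+[\re\alpha]$, where $a\in V$ and $\alpha$ is closed and holomorphic. Consider the character $\xi(\gamma)=\exp(\nu\int_\gamma\alpha)$. If $g$ is a primitive of $\alpha$ on $\tM$, then $e^{\nu g}$ trivializes $L_\xi$ holomorphically. Put
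$$
E=\Omega^1_M\oplus(\Omega^1_M\otimes L_{\bar\xi}) \ ,\qquad K=\{\chi\in\hQ\ \vert\ |\chi|=e^{\nu a}\} \ .
$$
Let $\chi\in K$. By~\eqref{eq:H1} and the exact sequence $0\to\C_\chi\to\OO(L_\chi)\to d\OO(L_\chi)\to 0$, one of the spaces $H^0(M,\Omega^1_M\otimes L_\chi)$ and $H^1(M,\OO(L_\chi))$ is non-zero. In the first case $\chi\in A(E)$. In the second case Lemma~\ref{l:hodge} applies to $\chi\xi$, because $L_{\chi\xi}\cong L_\chi$ and $|\chi\xi|=e^{\nu\theta}$. It gives $\bar\chi\in A(E)$.

Thus $K$ lies in the union of $A(E)$ and its complex conjugate, both of which are analytic. But $K$ is a totally real submanifold of maximal dimension in the connected manifold $\hQ$, so it lies in no proper analytic subset. Hence $A(E)=\hQ$. Theorem~\ref{t:crit} now gives $V\subset\PP$, and so $[\theta]\in\PP$. This contradicts~\eqref{eq:vaisman}.
\end{proof}

\subsection{Proof of the main theorem}

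\begin{proof}[Proof of Theorem~\ref{t:main}]
In case (2) the dimension of $V$ exceeds the codimension of $\PP$. Hence $V\cap\PP\neq 0$, and $\rho$ is fibered by Theorem~\ref{t:crit}.

Consider case (1). If $n\leq 2$ or $[\theta]=0$, then $\delta(M)\leq 1$ and case (2) applies. Otherwise suppose that $\rho$ is not fibered. By Theorems~\ref{t:crit} and~\ref{t:lee}, the sum $V\oplus\R[\theta]\oplus\PP$ is direct. This gives $b_1(Q)+1\leq\delta(M)$, contrary to the assumption.

In case (3) let $d$ be the algebraic dimension. After blowing up, the algebraic reduction is a holomorphic map $p\colon M\longrightarrow B$ with connected fibers onto a projective manifold of dimension $d$; see~\cite{Ue}. Let $F$ be the fiber over any regular value, so that $\dim F\leq 2$. As in the proof of Theorem~\ref{t:crit}, the image of $\pi_1(F)$ in $Q$ is finitely generated and normal. If it is trivial, then $L_\chi|_F$ is trivial for all $\chi\in\hQ$. If it has finite index, then case (2) applies to $F$, because $\delta(F)\leq 1$. Theorem~\ref{t:crit} then gives $H^0(F,\Omega^1_F\otimes L_\chi)\neq 0$ for all $\chi\in\hQ$.

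The conormal bundle of $F$ is trivial of rank $d$, so $\Omega^1_F$ is a subbundle of $\Omega^{d+1}_M|_F$. Put $E=\OO_M\oplus\Omega^{d+1}_M$. We have shown that $E\otimes L_\chi$ has non-zero sections on every regular fiber. By generic base change, the coherent sheaf $p_*(E\otimes L_\chi)$ is non-zero. It therefore has a non-zero section after twisting by some power of a fixed ample line bundle $H$. Thus $\hQ$ is the union of the countably many analytic sets $A(E\otimes p^*H^m)$. By Baire's theorem one of them is all of $\hQ$, and $\rho$ is fibered by Theorem~\ref{t:crit}.
\end{proof}

Since $b_1(Q)\geq 2$, we obtain:

\begin{cor}\label{c:equiv}
Conditions I, II and III are equivalent for compact K\"ahler--Weyl manifolds of defect at most two. They are also equivalent for all compact complex manifolds of defect at most one, and for all those of algebraic codimension at most two.
\end{cor}

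By Subsection~\ref{ss:defect} this contains~\cite[Theorem~3.1]{KK}. By~\eqref{eq:h01} it applies to every compact K\"ahler--Weyl manifold with $2h^{0,1}\leq b_1+2$.

\section{Twistor spaces and toric quotients}\label{s:ex}

We now show that Theorem~\ref{t:main} is sharp. A manifold with $q(M)=0$ has $\delta(M)=b_1(M)$, and has no non-constant holomorphic map to a curve of positive genus. For cases (2) and (3) it is enough to look at the twistor spaces considered in~\cite{KK}.

\begin{ex}\label{ex:twistor}
Each $Q$ is the fundamental group of a closed conformally flat four-manifold, either $S^2\times\Sigma_g$ or a connected sum of copies of $S^1\times S^3$. Its twistor space $Z$ has no non-zero holomorphic one-forms~\cite[Lemma~4.4]{KK}. For $n\geq 3$ the manifold $Z\times\C P^{n-3}$ has fundamental group $Q$, defect $b_1(Q)$ and algebraic dimension at least $n-3$. It does not satisfy I.
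\end{ex}

For case (1) we use an infinite fan. The construction combines the cones of Tsuchihashi's cusp singularities~\cite{Ts} with Sankaran's generalization of Inoue--Hirzebruch surfaces~\cite{San}. Locally conformally K\"ahler metrics on related quotients with infinite cyclic fundamental group were found in~\cite{Br,IOPR}. For toric geometry we refer to~\cite{Oda}.

Let $W$ be the group generated by the reflections in the sides of the regular right-angled pentagon in the hyperbolic plane $\HH^2$.

\begin{thm}\label{t:toric}
Let $\Pi\subset W\times\Z$ be a torsion-free subgroup of finite index. For every $n\geq 6$ there is a compact locally conformally K\"ahler manifold $M$ of dimension $n$ with $\pi_1(M)=\Pi$ and $q(M)=0$.
\end{thm}

\begin{proof}
{\it Step 1: the lattice.}
Put $\tau=(1+\sqrt5)/2$. The outward unit normals $e_i\in\R^{2,1}$, $i\in\Z/5$, of the pentagon satisfy $\langle e_i,e_{i\pm1}\rangle=0$ and $\langle e_i,e_{i\pm2}\rangle=-\tau$. They span a $W$-invariant $\Z[\tau]$-module $N_0$ of rank three. The Galois conjugate of their Gram matrix has eigenvalues $\sqrt5$, $1+\tau^{-2}$, $1+\tau^{-2}$, $0$, $0$. Hence $N_0\otimes_\Z\R=\R^{2,1}\oplus\R^3$, and $W$ preserves a Euclidean norm on the second summand. Let $N=N_0\oplus\Z^{n-6}$, with $W$ acting trivially on $\Z^{n-6}$. Write points of $N_\R$ as $(y,v,w)\in\R^{2,1}\oplus\R^3\oplus\R^{n-6}$. Multiplication of $N_0$ by the unit $\lambda=\tau^2$ gives an automorphism
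$$
u(y,v,w)=(\lambda y,\lambda^{-1}v,w)
$$
of $N$. In this way $W\times\Z=W\times\langle u\rangle$ acts on $N$.

Let $\mathcal C\subset\R^{2,1}$ be the open cone over $\HH^2$, and $U=\mathcal C\times\R^3\times\R^{n-6}$. On $U$ consider the $W$-invariant functions
$$
t=\sqrt{-\langle y,y\rangle} \ ,\qquad r=\frac{|v|}{t}+\frac{|w|^2}{t^2} \ .
$$
They satisfy $t\circ u=\lambda t$ and $r\circ u=\lambda^{-2}r$. The group $\Pi$ acts properly and cocompactly on $\mathcal C$. It does so on $\HH^2\times\R_+$ as well, where $u$ multiplies the second factor by $\lambda^{-2}$. Put $U^*=\{r>0\}$. The map $(y/t,r)\colon U^*/\R_+\longrightarrow\HH^2\times\R_+$ is proper and equivariant, so the action on $U^*/\R_+$ is also proper and cocompact.

Choose $s>1$ such that $\lambda^{1-2s}$ is rational. Let $c$ be the character of $W\times\Z$ that is trivial on $W$ and has $c(u)=\lambda^{1-2s}$. Call a function $\phi$ \emph{automorphic} if $\phi\circ\gamma=c(\gamma)\phi$ for all $\gamma\in\Pi$. The functions $h=tr^s$ and $t^{1-2s}$ are automorphic, and $h$ is homogeneous of degree one.

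\smallskip
{\it Step 2: the fan.}
Call a linear form $m$ on $N_\R$ \emph{admissible} if $m(y,0,0)<0$ for all non-zero $y$ in the closure of $\mathcal C$. For such an $m$ and any $\epsilon>0$, the subset $\{m\geq\epsilon h\}$ of $U$ is a cone over a compact subset of $U^*/\R_+$. Indeed, at its points with $t=1$ we have
$$
\epsilon'|y|+\epsilon r^s\leq C(|v|+|w|)\leq C(r+\sqrt r) \ ,
$$
where $\epsilon'$ and $C$ are positive constants and $|y|\geq 1$ is the Euclidean norm. This bounds $r$ and $|y|$ from above, and bounds $r$ away from zero.

Admissibility is an open condition, and at each point of $U^*$ some admissible form is positive. So there are finitely many rational admissible forms $m_i$ whose maximum is positive on a compact set meeting every $\Pi$-orbit in $U^*/\R_+$. On $U$ put
$$
\psi=\sup_{i,\ \gamma\in\Pi}\ c(\gamma)^{-1}\,m_i\circ\gamma \ .
$$
This function is convex and automorphic. It vanishes on $U\setminus U^*$, and $\psi\geq\epsilon h$ for some $\epsilon>0$. The sets $\gamma^{-1}\{m_i\geq\epsilon h\}$ form a locally finite family in $U^*$. Hence $\psi$ is locally on $U^*$ the maximum of finitely many rational forms. Each domain of linearity is a convex cone over a compact subset of $U^*/\R_+$, and is therefore rational polyhedral. These cones and their faces form a $\Pi$-invariant fan with support $U^*\cup\{0\}$. It is locally finite in $U^*$ and has finitely many orbits. The stabilizer of a non-zero cone is finite, hence trivial.

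We make the fan regular by the usual star subdivisions, applied to one orbit at a time. First perform the barycentric subdivision, in order of decreasing dimension. The rays of each resulting cone come from original cones of distinct dimensions. So no cone contains two points of one $\Pi$-orbit, and this persists under further subdivision. The standard procedure for lowering the multiplicities of simplicial cones can therefore be carried out equivariantly. It terminates because there are finitely many orbits.

Each time we subdivide along an orbit $\Pi e$, we replace $\psi$ by $\psi-\epsilon''\sum_\gamma c(\gamma)b_{\gamma e}$. Here $b_e$ is linear on the new cones, equals one at $e$, and vanishes on all other rays. For small $\epsilon''>0$ the new function is positive on $U^*$ and strictly convex across every wall, since only finitely many orbits have to be checked. Being automorphic, it lies between two positive multiples of $h$, and so it is continuous on $U$. It is convex on $U$, because a generic segment avoids $U\setminus U^*$ and all cones of codimension at least two.

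Thus we may assume that the fan is regular. For a maximal cone $\sigma$ let $m_\sigma$ be the linear form that agrees with $\psi$ on $\sigma$. Let $x_1,\dots,x_n$ be the integral coordinates in which $\sigma=\{x_i\geq 0\}$. The form belonging to the neighbor of $\sigma$ across $\{x_i=0\}$ is $m_\sigma-\kappa_{\sigma,i}x_i$ with $\kappa_{\sigma,i}>0$. By convexity,
\begin{equation}\label{eq:wall}
\psi-m_\sigma\geq\kappa_{\sigma,i}\max(0,-x_i)\qquad\text{on }U \ .
\end{equation}

\smallskip
{\it Step 3: the manifold.}
Let $X$ be the smooth toric variety of the fan, $\T=N\otimes\C^*$ its open orbit, and $D=X\setminus\T$. Let $\Log\colon\T\longrightarrow N_\R$ be induced by $-\log|\cdot|^2$. The chart $X_\sigma=\C^n$ then has coordinates $z_i$ with $|z_i|^2=e^{-x_i}$. Put
$$
Y=\Log^{-1}(U)\cup D \ .
$$
We regard functions on $U$ as functions on $Y\cap\T$. Consider the equivariant map
$$
\beta=(y/t,\ r+t^{-2})\colon Y\cap\T\longrightarrow\HH^2\times\R_+ \ .
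$$

If $z\in\T$ tends to a point of $D\cap X_\sigma$, then $\Log z$ tends to infinity within bounded distance of $\sigma$. Eventually its direction stays in a compact subset of $U^*/\R_+$, and $t\geq 1$. So $Y$ is open in $X$, and every point of $Y$ has a neighborhood on which $\beta$ has relatively compact image. As $\T$ is dense, it follows that $\Pi$ acts properly on $Y$. The action is free because $\Pi$ is torsion-free.

Conversely, take a sequence in $Y\cap\T$ on which $\beta$ stays in a compact set. If $t$ is bounded along a subsequence, then a further subsequence converges in $Y\cap\T$. Otherwise $t\to\infty$, and the directions eventually stay in a compact subset of $U^*/\R_+$. A subsequence then lies over a single cone $\sigma$, that is, in the closed unit polydisc of $X_\sigma$, and it accumulates at a point of $D$. Thus $\beta$-preimages of compact sets are relatively compact in $Y$. Hence $M=Y/\Pi$ is a compact complex manifold.

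Since $U$ is convex, $\pi_1(Y\cap\T)=N$. This group surjects onto $\pi_1(Y)$, and it dies in a small polydisc around the origin of any $X_\sigma$. So $Y$ is simply connected, and $\pi_1(M)=\Pi$.

A holomorphic function on $Y$ has a Laurent expansion on $Y\cap\T$. Averaging over the compact torus shows that each monomial occurring in it is holomorphic along $D$. Its exponent $m$ is therefore non-negative on $U$, and so vanishes on $\R^3\oplus\R^{n-6}$. Then $m\circ u=\lambda m$. As $m$ is integral and $\lambda$ is irrational, $m=0$. So holomorphic functions on $Y$ are constant, and $q(M)=0$.

\smallskip
{\it Step 4: the metric.}
For the maximal cones choose numbers $0<\eta_\sigma\leq\min_i\kappa_{\sigma,i}/(2n)$ with $\eta_{\gamma\sigma}=c(\gamma)\eta_\sigma$. For a constant $R\geq 1$ put
$$
\phi_\sigma=m_\sigma+\eta_\sigma\Big(R+\sum_{i=1}^n\log(1+e^{-x_i})\Big) \ ,\qquad\Psi=\max(\psi,t^{1-2s}) \ .
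$$
Then $\phi_{\gamma\sigma}\circ\gamma=c(\gamma)\phi_\sigma$. We can choose $R$ so that
\begin{equation}\label{eq:cover}
\text{at each point of $U$, some $\sigma$ satisfies $\phi_\sigma-\eta_\sigma\geq\Psi$.}
\end{equation}
Indeed, where $\Psi=\psi$ any maximal cone containing the point will do. The remaining points lie in $\{\psi\leq t^{1-2s}\}$. This set is compact modulo $\Pi$, because $\psi\geq\epsilon h$ and $\mathcal C/\Pi$ is compact. So it is taken care of by a large $R$.

Let $Z_\sigma\subset U$ be the set where $\phi_\sigma+\eta_\sigma\geq\Psi$. It is closed in $N_\R$, since $\Psi\to\infty$ at the boundary of $U$. By~\eqref{eq:wall}, on $Z_\sigma$ we have
$$
\psi-m_\sigma\leq\eta_\sigma(R+1+n\log 2)+\tfrac12(\psi-m_\sigma) \ .
$$
So $\psi-m_\sigma$ is bounded on $Z_\sigma$, and by~\eqref{eq:wall} all the $x_i$ are bounded below there. Hence the closure $K_\sigma$ of $\Log^{-1}(Z_\sigma)$ is a compact subset of $Y\cap X_\sigma$. The sets $K_\sigma$ form a locally finite family in $Y$, because the action is proper.

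Let $\phi$ be the regularized maximum of the $\phi_\sigma$ with parameters $\eta_\sigma$, as in~\cite[Lemma~I.5.18]{Dem}. The regularized maximum is smooth, convex and non-decreasing, and it commutes with adding the same quantity to all entries. It is homogeneous of degree one in the entries and parameters jointly. An entry can be omitted wherever $\phi_\sigma+\eta_\sigma\leq\phi_{\sigma'}-\eta_{\sigma'}$ for some $\sigma'$. By~\eqref{eq:cover}, only the finitely many $\sigma$ with $z\in K_\sigma$ contribute near a given point $z\in Y$. So $\phi$ is well defined on $Y\cap\T$, and it is automorphic.

Suppose that $z\in K_\sigma\cap K_{\sigma'}$. The form $m_\sigma-m_{\sigma'}$ vanishes on $\sigma\cap\sigma'$, so it extends to a pluriharmonic function on $X_\sigma\cap X_{\sigma'}$. Moreover $\phi_\sigma-m_\sigma=\eta_\sigma(R+\sum\log(1+|z_i|^2))$ is smooth and strictly plurisubharmonic on $X_\sigma$. Thus, near $z$, the function $\phi-m_{\sigma'}$ is a regularized maximum of smooth strictly plurisubharmonic functions, and so it is itself such a function. Therefore $\ddb\phi$ extends to a K\"ahler form $\tilde\omega$ on $Y$ with $\gamma^*\tilde\omega=c(\gamma)\tilde\omega$. This makes $M$ locally conformally K\"ahler.
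\end{proof}

\begin{cor}\label{c:sharp}
For every $Q$ and every $n\geq 6$ there is a compact K\"ahler--Weyl manifold $M$ of dimension $n$ and defect $b_1(Q)+1$ such that $\pi_1(M)$ surjects onto $Q$, but $M$ does not satisfy I.
\end{cor}

\begin{proof}
Two pentagons form a right-angled hexagon, and two such hexagons form a pair of pants. For $k\geq 2$ let $P_k$ be a connected covering of degree $k-1$ of this pair of pants. Then $\pi_1(P_k)=F_k$, and the double of $P_k$ is $\Sigma_k$. With mirrors along its boundary, $P_k$ is a finite orbifold covering of $\HH^2/W$. Its orbifold group $\Gamma_k\subset W$ surjects onto $F_k$ and contains $\pi_1(\Sigma_k)$ with index two.

If $Q=\pi_1(\Sigma_k)$, take $\Pi=Q\times\Z$. If $Q=F_k$, let $\Pi\subset\Gamma_k\times\Z$ consist of the pairs $(\gamma,j)$ such that $j$ is even exactly when $\gamma\in\pi_1(\Sigma_k)$. This is the fundamental group of the mapping torus of the reflection of $\Sigma_k$. It is torsion-free, surjects onto $\Gamma_k$, and has first Betti number $b_1(P_k)+1=k+1$. In both cases Theorem~\ref{t:toric} gives the required manifold.
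\end{proof}

For $Q=F_2$ we get a manifold with $b_1=\delta=3$, which satisfies III but neither I nor II. So the bound on the defect of K\"ahler--Weyl manifolds in Corollary~\ref{c:equiv} is optimal.

\section{Further applications}\label{s:appl}

\subsection{The corank}

The corank of a finitely generated group is the largest rank of a free quotient. That of $\pi_1(\Sigma_g)$ is $g$. Let $g(M)$ be the largest genus of a curve onto which $M$ maps holomorphically with connected fibers, and put $g(M)=0$ if there is no such map. Theorem~\ref{t:main} gives at once:

\begin{cor}\label{c:corank}
Every compact K\"ahler--Weyl manifold satisfies
$$
g(M)\leq\operatorname{corank}\pi_1(M)\leq\max\{g(M),\ \delta(M)-1,\ 1\} \ .
$$
\end{cor}

By Corollary~\ref{c:sharp} the value $\delta-1$ is attained, with $g(M)=0$, for every $\delta\geq 3$.

\subsection{A criterion for being K\"ahler}

The pluricanonical hypothesis can be removed altogether from Theorem~5.3 and Corollary~3.3 of~\cite{KK}.

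\begin{cor}\label{c:kahler}
Let $M$ be a compact K\"ahler--Weyl manifold whose fundamental group surjects onto a group $Q$ with $b_1(Q)=b_1(M)$. Then $M$ is K\"ahler, and $Q$ is not free.
\end{cor}

\begin{proof}
As $b_1(Q)\geq\delta(M)$, the surjection is fibered. Hence $H^1(M;\R)=V=\PP$. If $n\geq 3$, then $[\theta]=0$ by~\eqref{eq:vaisman}. If $n=2$, then $b_1(M)$ is even, and $M$ is K\"ahler by~\cite[IV.3]{BHPV}. If $Q$ were $F_k$, the base of the fibration would have genus at least $k$, giving $b_1(M)\geq 2k>b_1(Q)$.
\end{proof}

\section{Postscript}\label{s:post}

For arbitrary compact complex manifolds, the bounds in Theorem~\ref{t:main} are sharp in every dimension $n\geq 3$. For K\"ahler--Weyl manifolds no hypothesis is needed when $n\leq 2$, and the bound is sharp in every dimension $n\geq 6$. We have not been able to decide whether it can be dropped for K\"ahler--Weyl manifolds of dimension three, four or five. A counterexample would have defect at least three, and in dimension three it would carry no non-constant meromorphic function.

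\end{document}
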